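\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}

\title{The Chow cohomology of good quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational Chow cohomology ring of a separated good moduli space. It consists of the classes on the stack which are constant along every family of maps from $B\GG_m$. For a good quotient by a reductive group, in any characteristic, the same holds after inverting one explicit integer. Examples show that denominators cannot be avoided. Operational $K$-theory satisfies the same criterion.
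\end{abstract}

\maketitle

\section{Introduction}

The Chow cohomology ring $A^*_{\op}(X)$ of a singular variety is defined by its action on the Chow groups of all schemes over $X$, and closed descriptions of it are rare. Fulton and Sturmfels \cite{FS97} gave one for complete toric varieties. Edidin and Richey \cite{ER19} proved that $A^*_{\op}(X)=\ZZ$ and $\op K^0(X)=\ZZ$ for affine toric varieties. In \cite{ER20} they extended this, by homotopy invariance, to affine cones, and so to quotients of representations of reductive groups.

The proof in \cite{ER19} treats $X$ as the good moduli space of a stack $\X$. It relies on a theorem of Edidin and Satriano \cite{ES20}: if $\X$ is smooth and properly stable, then $A^*_{\op}(X)_\QQ$ embeds in $A^*(\X)_\QQ$. Both \cite{ES20} and \cite{ER20} ask for the image. It is found in \cite{ES20} when $X$ has finite quotient singularities, and in degrees $1$, $\dim X-1$ and $\dim X$.

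Our main result, Theorem \ref{thm.main}, identifies the image in all degrees, with no smoothness or stability hypothesis. A rational class on $\X$ descends to $X$ exactly when its pullback under every morphism $Y\times B\GG_m\to\X$ comes from $Y$, and it then descends uniquely. If $X$ is the good quotient of a smooth scheme $Z$ by a reductive group $G$ with maximal torus $T$, the result takes the form
\[
A^*_{\op}(X;\Lambda)=\bigl\{c\in A^*_G(Z)_\Lambda \;:\; c|_{Z^S}\in A^*_{T/S}(Z^S)_\Lambda\text{ for all subtori }S\subset T\bigr\}.
\]
Only finitely many $S$ are needed (Theorem \ref{thm.smooth}). Here $\Lambda$ is any subring of $\QQ$ which inverts the exponential characteristic, the order of $N_G(T)/T$, and the numbers of components of the stabilizers of closed orbits.

In characteristic zero the formula is therefore integral for torus actions whose closed orbits have connected stabilizers. Every toric variety is a quotient of this kind. For affine toric varieties, the theorem of \cite{ER19} becomes the fact that a translation invariant polynomial is constant (Example \ref{exa.affine}). For general actions both existence and uniqueness of the descent fail over $\ZZ$; see Section \ref{sec.sharp}. We do not know whether the characteristic has to be inverted, and we do not address the representation of classes by the strong cycles of \cite{ES20}. The parallel statement for operational $K$-theory is Theorem \ref{thm.K}.

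The criterion is an analogue of Kempf's descent lemma for vector bundles \cite[Th\'eor\`eme 2.3]{DN89}, \cite[Theorem 10.3]{Alp13}. For finite stabilizers it is vacuous, and we recover the known rational comparison between a quotient stack and its coarse space; see \cite{EG98}. Conditions along fixed loci were also used by Kiem \cite{Kie04} to locate the intersection cohomology of certain GIT quotients inside equivariant cohomology.

\subsection{Outline of the proof}
Let $c$ satisfy the criterion. To make $c$ act on a variety $Y$ over $X$, we lift an alteration of $Y$ to $\X$ and pull $c$ back. The main point is that the result is independent of the lift. After an alteration, any two lifts are joined by two $\A^1$-homotopies and a chain of modifications along smooth divisors. We show that a modification along $D$ has no effect on $c$ if $c$ is constant along an associated map $D\times B\GG_m\to\X$. These two moves are global versions of the test stacks $\Theta$ and $\overline{\mathrm{ST}}$ of Alper, Halpern-Leistner and Heinloth \cite{AHLH23}.

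For good moduli spaces, the existence of lifts after an alteration is due to Bejleri, Elmanto and Satriano \cite{BES24}; see also the valuative criterion of \cite{BIS25}. We give a separate proof, because we must control the degree of the alteration. Kimura's descent argument \cite{Kim92} then finishes the proof.

\section{Background on quotients and alterations}

We work over an algebraically closed field $k$ of exponential characteristic $p$. Apart from those built from field extensions and valuation rings, schemes and algebraic spaces are separated and of finite type over $k$, and stacks are of finite type with affine diagonal. Varieties are integral. Reductive groups are smooth but may be disconnected, and stabilizers carry their reduced structure.

\subsection{Good quotients and good moduli spaces}
For a reductive group $G$ with maximal torus $T$, put $w(G)=|N_G(T)/T|$. Let $Z\to X$ be a \textbf{good quotient} of schemes by $G$, that is, an invariant affine morphism with $\OO_X=\OO_Z^G$. Define
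\[
\nu(Z,G)=p\cdot w(G)\cdot\operatorname{lcm}\{|\pi_0(G_z)| : Gz\text{ is closed}\}.
\]
The points with closed orbit form a constructible set, and $|\pi_0(G_z)|$ is a constructible function. So $\nu(Z,G)$ is finite, and it is unchanged if $z$ runs over all geometric points.

Throughout, $\pi\colon\X\to X$ and the ring $\Lambda\subset\QQ$ are as in one of two settings.
\begin{enumerate}
\item[(A)] $\pi$ is a good moduli space in the sense of \cite{Alp13}, and $\Lambda=\QQ$.
\item[(B)] $\X=[Z/G]$ with $G$ reductive, $Z\to X$ is a good quotient, and $\nu(Z,G)$ is invertible in $\Lambda$.
\end{enumerate}
In both there is a scheme $U$, an \'etale surjection $U\to X$, and an affine $U$-morphism
\begin{equation}\label{eq.local}
\X\times_XU\longrightarrow U\times B\GL_n.
\end{equation}
In (B), take $U=X$ and embed $G$ in $\GL_n$; the quotient $\GL_n/G$ is affine. In (A), use that $\X$ is, \'etale locally on $X$, the quotient of an affine scheme by a linearly reductive group scheme \cite[Theorem 4.12]{AHR20}. We fix \eqref{eq.local}.

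Let $\Y$ be a stack with a morphism to $X$, and put $\Y_U=\Y\times_XU$. A \textbf{lift} of $\Y$ is an $X$-morphism $\Y\to\X$. By \eqref{eq.local} a lift determines a rank $n$ vector bundle on $\Y_U$, which we call its bundle.

\begin{lem}\label{lem.hartogs}
Let $\Y$ be smooth, and let $\Y^\circ\subset\Y$ be open with complement of codimension at least two. An isomorphism over $\Y^\circ$ between two lifts of $\Y$ extends uniquely to $\Y$. A lift of $\Y^\circ$ extends to $\Y$ if its bundle extends, locally on $\Y_U$, to a vector bundle.
\end{lem}
\begin{proof}
Sections of affine morphisms extend uniquely across codimension two on a smooth stack. This gives the first claim, since $\X$ has affine diagonal. It also shows that local extensions of the bundle glue. Once the bundle is fixed, a lift of $\Y_U$ is a section of an affine morphism, by \eqref{eq.local}. So the lift extends to $\Y_U$. Its descent datum extends by the first claim.
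\end{proof}

Put $\Theta=[\A^1/\GG_m]$. Given a field $K$ and a $K$-point of $X$, we say that a lift $x_1$ \textbf{degenerates} to a lift $x_0$ if they are the values at $1$ and $0$ of a lift of $\Theta_K$. For instance, $z\in Z(K)$ degenerates to $\lim_{s\to0}\lambda(s)z$ for any $K$-cocharacter $\lambda$ such that the limit exists.

\begin{thm}[{\cite[Theorems 3.4 and 4.2]{Kem78}}]\label{thm.kempf}
Let a connected reductive group $G$ act on an affine scheme $Z$. Let $K\supset k$ be perfect, and let $z\in Z(K)$ have non-closed orbit. There is a parabolic $K$-subgroup $P\supset G_z$ and a nonempty set of $K$-cocharacters $\lambda$ for which $\lim_{s\to0}\lambda(s)z$ exists and has closed orbit, such that this set is stable under conjugation by $P(K)$ and is permuted simply transitively by $R_u(P)(K)$.
\end{thm}

\subsection{Alterations}
Let $\ell\ge0$ generate a maximal ideal of $\Lambda$. Thus $\ell=0$ if $\Lambda=\QQ$, and otherwise $\ell$ is a prime not dividing $\nu(Z,G)$. An alteration of varieties is \textbf{admissible} if its degree is not a multiple of $\ell$. After an alteration we keep the same names for pulled back objects.

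By theorems of de Jong and Gabber \cite[Theorem 4.1]{dJ96}, \cite[Theorem 2.1]{IT14}, a variety with a proper closed subset has a smooth admissible alteration on which that subset becomes a simple normal crossings divisor.

\begin{lem}\label{lem.flatten}
Let $Y$ be a variety over $X$, and let $P\to Y_U$ be proper with a section over a dense open set. After a blowup of $Y$, the section extends to $Y_U$.
\end{lem}
\begin{proof}
Replace $P$ by the closure of the section. After a blowup of $Y$, the strict transform of $P$ is flat over $Y$ \cite[Th\'eor\`eme 5.2.2]{RG71}. It is then flat over the \'etale $Y$-scheme $Y_U$. A proper, flat, birational morphism is an isomorphism.
\end{proof}

\subsection{Reductive groups over special fields}
A field $K\supset k$ is \textbf{special} if every finite extension has degree a power of $\ell$. For $\ell=0$ this means that $K$ is algebraically closed. Special fields are perfect. By Sylow theory, every field containing $k$ has a special algebraic extension in which no finite subextension has degree a multiple of $\ell$.

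For a subtorus $S\subset T$, conjugacy of maximal tori in $C_G(S)^\circ$ gives $N_G(S)=C_G(S)^\circ\cdot(N_G(S)\cap N_G(T))$. Hence
\begin{equation}\label{eq.frattini}
[N_G(S):C_G(S)^\circ]\ \text{ divides }\ w(G).
\end{equation}

\begin{lem}\label{lem.groups}
Let $\ell$ be a prime not dividing $p\,w(G)$, let $K$ be special, and let $H\subset G_K$ be a reductive $K$-subgroup with $\ell\nmid|\pi_0(H)|$.
\begin{enumerate}
\item[(a)] Every $K$-torus of $G_K$ is split, and is conjugate into $T$ under $G^\circ(K)$.
\item[(b)] We have $\ell\nmid w(H)$ and $H^1(K,H)=1$.
\item[(c)] Let $I\subset H(K)$ be a finite abelian $\ell$-group, and let $\lambda$ be a $K$-cocharacter of $H$ commuting with $I$. Then some $K$-torus of $H$ contains $I$ and the image of $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The torus lies in a maximal $K$-torus. The latter is the twist of $T$ by a homomorphism from the pro-$\ell$ group $\Gal(\bar K/K)$ to $N_G(T)/T$, and this homomorphism is trivial. Split maximal tori are conjugate over $K$.

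(b) Let $S$ be a maximal $K$-torus of $H$. The Weyl group of $H^\circ$ embeds in $N_G(S)/C_G(S)^\circ$, so $\ell\nmid w(H)$ by \eqref{eq.frattini}. Conjugacy of Sylow subgroups then gives $H^1(K,N_H(S)/S)=1$. As $S$ is split, $H^1(K,N_H(S))=1$. This set surjects onto $H^1(K,H)$ \cite[III.4.3]{Ser97}.

(c) Replace $H$ successively by the centralizer of $\lambda$ and by the centralizers of the elements of $I$. As long as $\ell\nmid w(H)$, each element of $I$ lies in $H^\circ$, and being semisimple it lies in a maximal torus. So each centralizer is reductive of the same rank, and its $w$ divides the previous one. At the end $I$ and $\lambda$ are central in $H^\circ$, so they lie in every maximal $K$-torus.
\end{proof}

\section{Chow cohomology and weightless classes}

Write $A_*(Y)_\Lambda=A_*(Y)\otimes\Lambda$. For a scheme $Y$, let $A^j_{\op}(Y;\Lambda)$ be the operational group of \cite[Chapter 17]{Ful84}, formed with these coefficients. For an algebraic space or stack $\Y$, a class in $A^j_{\op}(\Y;\Lambda)$ is a family of classes on all schemes over $\Y$, compatible with pullback. If $Z$ is smooth, then
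\[
A^*_{\op}([Z/G];\Lambda)=A^*_G(Z)_\Lambda
\]
by \cite[Propositions 4 and 19]{EG98}, whose proofs are unaffected by the coefficients; see also \cite[Section 2.1]{ES20}.

\subsection{Homotopy invariance and proper descent}

\begin{lem}[cf.\ \cite{ER20}]\label{lem.homotopy}
A class $c$ on $Y\times\A^1$ has the same restriction to $Y\times\{0\}$ and to $Y\times\{1\}$.
\end{lem}
\begin{proof}
For $V\to Y$ and $\alpha\in A_*(V)_\Lambda$ we have $i_a^*c\cap\alpha=i_a^!(c\cap\mathrm{pr}^*\alpha)$. For every $a$, the map $i_a^!$ is the inverse of the isomorphism $\mathrm{pr}^*$.
\end{proof}

A \textbf{$\Lambda$-cover} is a proper morphism all of whose fibers carry a zero-cycle of degree one with coefficients in $\Lambda$. For envelopes, and for $\Lambda=\QQ$, the next lemma is \cite[Theorem 2.3]{Kim92}.

\begin{lem}\label{lem.kimura}
Let $q\colon Y'\to Y$ be a $\Lambda$-cover and $Y''=Y'\times_YY'$. Then the sequence
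\[
0\to A^*_{\op}(Y;\Lambda)\to A^*_{\op}(Y';\Lambda)\xrightarrow{\,p_1^*-p_2^*\,}A^*_{\op}(Y'';\Lambda)
\]
is exact.
\end{lem}
\begin{proof}
We first prove by Noetherian induction that
\begin{equation}\label{eq.right}
A_*(Y'')_\Lambda\xrightarrow{\,p_{1*}-p_{2*}\,}A_*(Y')_\Lambda\xrightarrow{\,q_*\,}A_*(Y)_\Lambda\to0
\end{equation}
is exact. We may take $Y$ reduced. Spreading out a zero-cycle gives a nonempty open $O\subset Y$ and finite free $O$-schemes $O_i$ of rank $d_i$, with $Y$-morphisms $O_i\to Y'$, such that $\sum a_id_i=1$ for some $a_i\in\Lambda$. For an $O$-scheme $V$, pull back to $V\times_OO_i$, push forward, and sum with weights $a_i$. This defines $\tau\colon A_*(V)_\Lambda\to A_*(V\times_YY')_\Lambda$. It is a right inverse to pushforward, and it commutes with proper pushforward in $V$. For $\alpha\in A_*(Y'_O)_\Lambda$ we get $(p_{1*}-p_{2*})\tau\alpha=\alpha-\tau q_*\alpha$. So \eqref{eq.right} is exact over $O$.

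Let $C=Y\setminus O$. Surjectivity of $q_*$ follows from surjectivity over $O$ and $C$. Suppose that $q_*\alpha=0$. Modulo the image of $p_{1*}-p_{2*}$, the class $\alpha$ comes from some $\beta\in A_*(Y'_C)_\Lambda$. The localization sequence continues to the left by Chow groups with coefficients in Milnor $K$-theory, which also have flat pullback and proper pushforward \cite{Ros96}. Thus $q_*\beta=\partial\gamma$ for a class $\gamma$ on $O$, and $q_*\tau\gamma=\gamma$. Now $\beta-\partial\tau\gamma$ maps to $\alpha$ and is killed by $q_*$, so induction applies.

Since $\Lambda$-covers are stable under base change, \eqref{eq.right} is exact over every $Y$-scheme. So if $p_1^*c'=p_2^*c'$, the rule $c\cap q_*\alpha=q_*(c'\cap\alpha)$ is well defined, and it is the only possible descent of $c'$. It defines an operational class because $q_*$ commutes with proper pushforward, flat pullback and Gysin maps. Over a $Y'$-scheme $q$ has a section, which shows that $q^*c=c'$.
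\end{proof}

In characteristic zero, the lemma applied to smooth envelopes shows that $A^*_{\op}(Y;\Lambda)=A^*_{\op}(Y)\otimes\Lambda$.

\subsection{Weightless classes}

\begin{defn}
A class $c\in A^*_{\op}(\X;\Lambda)$ is \textbf{weightless} if, for every scheme $Y$ and every morphism $\phi\colon Y\times B\GG_m\to\X$, the class $\phi^*c$ is pulled back from $Y$.
\end{defn}

Weightless classes form a graded subring. It contains the image of $\pi^*$, because $\pi\phi$ factors through $Y$.

Suppose that we are in setting (B) and that $Z$ is smooth. Fixed loci of tori in $Z$ are then smooth. A cocharacter $\lambda$ of $T$ gives a morphism $[Z^\lambda/T]\times B\GG_m\to\X$, induced by $(t,u)\mapsto t\lambda(u)$. The pullback of $c$ is a polynomial $c_\lambda(s)\in A^*_T(Z^\lambda)_\Lambda[s]$. For a subtorus $S\subset T$, note that $A^*_T(Z^S)$ is a polynomial ring over its subring $A^*_{T/S}(Z^S)$.

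\begin{lem}\label{lem.fixed}
A class $c\in A^*_G(Z)_\Lambda$ is weightless if and only if every $c_\lambda(s)$ is constant in $s$. This holds if $c|_{Z^S}\in A^*_{T/S}(Z^S)_\Lambda$ for each of the finitely many tori $S=T_z^\circ$, $z\in Z$.
\end{lem}
\begin{proof}
For connected $Y$, a morphism $Y\times B\GG_m\to\X$ is given by a cocharacter $\lambda$ of $T$ and a morphism $Y\to[Z^\lambda/L]$, where $L=C_G(\lambda)$ \cite[Theorem 1.4.8]{HL14}. So $c$ is weightless exactly when its pullbacks to the rings $A^*_L(Z^\lambda)_\Lambda[s]$ are constant. Let $B\supset T$ be a Borel subgroup of $L^\circ$. The top Chern class of the relative tangent bundle of $[Z^\lambda/B]\to[Z^\lambda/L]$ pushes forward to $w(L)$, which divides $w(G)$. Hence $A^*_L(Z^\lambda)_\Lambda$ injects into $A^*_B(Z^\lambda)_\Lambda=A^*_T(Z^\lambda)_\Lambda$. This proves the first claim.

Let $F$ be a component of $Z^\lambda$, and let $S=T_z^\circ$ for general $z\in F$. Then $F\subset Z^S$, and $\lambda$ factors through $S$. The composite $[F/T]\times B\GG_m\to[F/T]\to[F/(T/S)]$ therefore factors through the first projection. This gives the second claim.
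\end{proof}

\section{Chow cohomology of good moduli spaces}

\begin{thm}\label{thm.main}
In either setting (A) or (B), the pullback
\[
\pi^*\colon A^*_{\op}(X;\Lambda)\longrightarrow A^*_{\op}(\X;\Lambda)
\]
is injective, and its image is the ring of weightless classes.
\end{thm}

The map $[Z^S/T]\to X$ factors through $[Z^S/(T/S)]$. So Theorem \ref{thm.main} and Lemma \ref{lem.fixed} give the following explicit form.

\begin{thm}\label{thm.smooth}
Let $X$ be a good quotient of a smooth scheme $Z$ by a reductive group $G$, and let $\nu(Z,G)$ be invertible in $\Lambda$. Then $A^*_{\op}(X;\Lambda)$ is a subring of $A^*_G(Z)_\Lambda$, and the following conditions on $c\in A^*_G(Z)_\Lambda$ are equivalent:
\begin{enumerate}
\item $c\in A^*_{\op}(X;\Lambda)$;
\item $c|_{Z^S}\in A^*_{T/S}(Z^S)_\Lambda$ for every subtorus $S\subset T$;
\item the same holds for the finitely many tori $S=T_z^\circ$;
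\item $c_\lambda(s)$ is constant for every cocharacter $\lambda$ of $T$.
\end{enumerate}
\end{thm}

The rest of this section proves Theorem \ref{thm.main}.

\subsection{Modification along one divisor}
Let $D$ be a smooth divisor on a smooth variety $Y$, with canonical section $s_D$. Let $\Y_D$ be the stack over $Y$ of triples $(L,u,v)$, where $L$ is a line bundle and $u$, $v$ are sections of $L$, $L^{-1}\otimes\OO(D)$ with $uv=s_D$. Locally it is $[\{uv=s_D\}/\GG_m]$, so it is smooth. The open substacks $\{u\ne0\}$ and $\{v\ne0\}$ are copies of $Y$ which meet in $Y\setminus D$. Their union has complement $D\times B\GG_m$.

\begin{prop}\label{prop.wall}
Let $f,g\colon Y\to\X$ be the restrictions of a morphism $\Y_D\to\X$ to $\{u\ne0\}$ and $\{v\ne0\}$. If $c$ is weightless, then $f^*c\cap[Y]=g^*c\cap[Y]$.
\end{prop}
\begin{proof}
Let $Q$ be the blowup of $Y\times\PP^1$ along $D\times\{0\}$, with exceptional divisor $E$ and projection $q\colon Q\to Y$. Then $q^*D=E+\widetilde D$, where $\widetilde D$ is the strict transform of $D\times\PP^1$. The triple $(\OO(E),s_E,s_{\widetilde D})$ defines a morphism $Q\to\Y_D$, along which we pull back $c$.

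The fiber $Y_\infty$ of $Q$ over $\infty$ misses $E$, so it maps to $\X$ by $f$. The fiber over $0$ is $\widetilde Y+E$. Here $\widetilde Y\cong Y$ misses $\widetilde D$, so it maps to $\X$ by $g$. Since $[Y_\infty]=[\widetilde Y]+[E]$, we get
\[
f^*c\cap[Y]-g^*c\cap[Y]=q_*(c\cap[E]).
\]
On $E$ both $u$ and $s_D$ vanish. So the triples $(L,0,av)$, for $a\in\A^1$, form a homotopy from $E\to\Y_D$ to a map through $D\times B\GG_m$. By Lemma \ref{lem.homotopy} and weightlessness, $c|_E$ is pulled back from a class $d$ on $D$. As $E\to D$ is a $\PP^1$-bundle, $q_*(c\cap[E])=d\cap q_*[E]=0$.
\end{proof}

\subsection{Gluing and degenerating lifts}

\begin{lem}\label{lem.glue}
Let $Y$ be a variety over $X$. Let $f_1,f_2$ be lifts of open sets $Y_1,Y_2$, identified over a dense open set $Y_0\subset Y_1\cap Y_2$. After an admissible alteration, $Y$ is smooth, $Y\setminus Y_0$ is a simple normal crossings divisor, and the following holds.

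Let $\Y$ be a smooth stack with a morphism to $Y$. Let $\Y_1,\Y_2$ be open substacks lying over $Y_1,Y_2$. Suppose that their intersection lies over $Y_0$ and that their union has complement of codimension at least two. Then the lift of $\Y_1\cup\Y_2$ glued from $f_1$ and $f_2$ extends to $\Y$.
\end{lem}
\begin{proof}
Extend the bundles of $f_1$ and $f_2$ to coherent sheaves on $Y_U$, and apply Lemma \ref{lem.flatten} to their Grassmannians of rank $n$ quotients. The bundles now extend to vector bundles $E_1,E_2$ on $Y_U$. Their identification over $Y_0$ is locally a matrix of rational functions. Its $j\times j$ minors generate a fractional ideal $J_j$ which is independent of the bases. Apply Lemma \ref{lem.flatten} to the blowups of the $J_j$, making them invertible, and then apply the theorem of de Jong and Gabber.

We claim that the matrix is diagonal in suitable local bases. Over a local ring, $J_1$ is generated by one entry $a$. Row and column operations bring the matrix to the form $a(1\oplus A)$. The $j\times j$ minors of $A$ generate the same ideal as the $(j+1)\times(j+1)$ minors of $1\oplus A$. So the claim follows by induction on $n$.

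Thus, locally over $Y_U$, the bundle of the glued lift is a sum of line bundles. Line bundles extend on a smooth stack, so Lemma \ref{lem.hartogs} applies.
\end{proof}

\begin{lem}\label{lem.theta}
Let $f$ be a lift of a variety $Y$, and suppose given a degeneration of its generic point. After an admissible alteration, this degeneration extends to a lift of $\Theta\times Y$ which restricts to $f$ on $\{1\}\times Y$.
\end{lem}
\begin{proof}
Spread the degeneration out to $\Theta\times Y_0$, with $Y_0\subset Y$ dense and open. Glue it to $f$ on the open substack $\{1\}\times Y$. The resulting lift is defined away from codimension two. Over $Y_0$, its bundle is the Rees bundle of a filtration of the bundle of $f$ by subbundles. By Lemma \ref{lem.flatten}, applied to a flag bundle, we may assume that this filtration extends by subbundles to $Y_U$. We may also assume that $Y$ is smooth. The Rees bundle then extends, and Lemma \ref{lem.hartogs} applies.
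\end{proof}

\subsection{Lifts over special fields}\label{sec.fields}
Lemmas \ref{lem.field} and \ref{lem.valuation} concern a point of $X$ with values in a special field $K$, or in a valuation ring of $K$. In proving them we may assume that we are in setting (B), that $Z$ is affine, and that $\ell$ is a prime not dividing $\nu(Z,G)$. Indeed, if $\ell=0$ the ring is strictly henselian, so the point factors through an affine open subset of $U$. Over that subset $\X$ is the quotient of an affine scheme by $\GL_n$, and $K$ is special for every prime.

\begin{lem}\label{lem.field}
Let $K$ be special. Every $K$-point of $X$ has a lift, and any two lifts degenerate to isomorphic lifts.
\end{lem}
\begin{proof}
The geometric fiber of $Z$ over the point contains a unique closed orbit $O$, which is defined over $K$. Since $H^1(K,G)=1$, every lift comes from $Z(K)$. By Theorem \ref{thm.kempf} for $G^\circ$, it degenerates to a point of $O(K)$. The stabilizer $H$ of such a point is reductive because $O$ is affine. So $H^1(K,H)=1$ by Lemma \ref{lem.groups}, and $G(K)$ is transitive on $O(K)$.

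It remains to show that $O(K)\ne\emptyset$. Put $\Gamma=\Gal(\bar K/K)$. Choose a subtorus $S\subset T$ which is a maximal torus of the stabilizer of a geometric point of $O$. Put $C=C_G(S)^\circ$. By conjugacy of maximal tori, $N_G(S)$ is transitive on $O^S(\bar K)$. By \eqref{eq.frattini}, the number of $C$-orbits in $O^S(\bar K)$ is prime to $\ell$. Hence one of them, say $Co$, is stable under $\Gamma$.

The stabilizer $F$ of $o$ in $(C/S)(\bar K)$ embeds in $\pi_0(G_o)$, because $S$ is its own centralizer in $G_o^\circ$. The pairs $(g,\gamma)\in(C/S)(\bar K)\rtimes\Gamma$ with $g\gamma(o)=o$ form a profinite extension of $\Gamma$ by $F$. As $\ell\nmid|F|$, a Sylow subgroup splits it. We obtain a continuous cocycle $g_\gamma$ with $g_\gamma\gamma(o)=o$. Lemma \ref{lem.groups} for the group $C/S$ gives $g_\gamma=b^{-1}\gamma(b)$ for some $b$. Then $bo\in O(K)$.
\end{proof}

\subsection{Independence of the lift}

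\begin{prop}\label{prop.independent}
Let $f,g$ be lifts of a scheme over $X$. If $c$ is weightless, then $f^*c=g^*c$.
\end{prop}
\begin{proof}
Put $\delta=f^*c-g^*c$. We must show that $\delta\cap[Y]=0$ for each variety $Y$ over the given scheme. It suffices to do so, for each $\ell$, after an admissible alteration. For then the annihilator of $\delta\cap[Y]$ lies in no maximal ideal of $\Lambda$.

Apply Lemma \ref{lem.field} over a special extension of $k(Y)$ as in Section 2.3, and normalize $Y$ in a large enough finite subextension. The generic points of $f$ and $g$ now degenerate to isomorphic points. By Lemmas \ref{lem.theta} and \ref{lem.homotopy}, we may replace $f$ and $g$ by lifts which are isomorphic over a dense open set $Y_0$.

Apply Lemma \ref{lem.glue} with $Y_1=Y_2=Y$, and let $D_1,\dots,D_r$ be the components of $Y\setminus Y_0$. In $\Y_{D_j}$ consider the open substacks
\[
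\{u\ne0\}\setminus(D_1\cup\dots\cup D_{j-1})\qquad\text{and}\qquad\{v\ne0\}\setminus(D_{j+1}\cup\dots\cup D_r).
\]
They meet in $Y_0$, and together they contain every point of codimension one. Taking $f$ on the first and $g$ on the second, we obtain a lift $\phi_j$ of $\Y_{D_j}$.

The lifts $\phi_j|_{v\ne0}$ and $\phi_{j+1}|_{u\ne0}$ of $Y$ both agree with $g$ at the generic points of $D_1,\dots,D_j$, and with $f$ at those of the other components. By Lemma \ref{lem.hartogs} they are isomorphic. Moreover $\phi_1|_{u\ne0}=f$ and $\phi_r|_{v\ne0}=g$. Applying Proposition \ref{prop.wall} to each $\phi_j$ gives $\delta\cap[Y]=0$.
\end{proof}

\subsection{Lifts over valuation rings}
The next lemma uses Seshadri's device \cite{Ses72} of removing strictly semistable points by means of a flag variety.

\begin{lem}\label{lem.git}
Let $G$ be connected with Borel subgroup $B\supset T$, and let $Z$ be affine. There is a stack $\mathcal W$, proper over $X$ and with finite diagonal, such that $Z\to[Z/G]$ factors as $Z\to\mathcal W\to[Z/B]\to[Z/G]$.
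\end{lem}
\begin{proof}
Embed $G$ as a closed orbit in a representation $V$. Then $P=\PP(V\oplus k)$ has a properly stable point $b$. Only finitely many subgroups of $T$ are stabilizers of points of $Z\times P\times G/B$. In each one of positive dimension choose a nonzero cocharacter $\lambda$. Choose a character $\chi$ with $L_\chi$ ample on $G/B$, such that no Weyl conjugate of $\chi$ is orthogonal to any of these $\lambda$.

Let $W\subset Z\times P\times G/B$ be the semistable locus for $\OO(m)\boxtimes L_\chi$, with $m\gg0$. It contains $Z\times\{b\}\times G/B$ by \cite[Proposition 2.18]{MFK94}. At a fixed point of one of the chosen $\lambda$, the weight on $L_\chi$ is nonzero and smaller than $m$ in absolute value. So the total weight is nonzero, and the point is unstable. Hence no stabilizer in $W$ contains a nontrivial torus. Closed orbits in $W$ have reductive stabilizers, which must then be finite. It follows that all stabilizers are finite and all points of $W$ are properly stable.

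Therefore $G$ acts properly on $W$ \cite[Corollary 2.5]{MFK94}. The map from $\mathcal W=[W/G]$ to $W/G$ is universally closed \cite[Theorem 5.3.1]{Alp14}, and $W/G$ is projective over $X$. Projection to $Z\times G/B$ gives the map to $[Z/B]$.
\end{proof}

\begin{lem}\label{lem.valuation}
Let $K$ be special, and let $R\supset k$ be a valuation ring of $K$ of finite rank. Given $\Spec R\to X$, every lift of $\Spec K$ extends to a lift of $\Spec R$.
\end{lem}
\begin{proof}
Make the reduction of Section \ref{sec.fields}. The lift is given by a point $z\in Z(K)$ at which all $G$-invariant functions take values in $R$. We must move $z$ into $Z(R)$ by an element of $G(K)$. The $G^\circ$-invariants are integral over the $G$-invariants, so we may take $G$ connected.

Residue fields of valuation rings of $K$ containing $k$ are special, because monic irreducible polynomials lift to irreducible polynomials. Also, a point of a split connected reductive group over the residue field of a local ring lifts to that ring. Indeed, it is a product of points of a split maximal torus and of root subgroups.

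\smallskip
\emph{Step 1: reduction to rank one.} Rank zero is trivial. Otherwise let $\mathfrak p\subset R$ be the prime of height one. By the rank one case we may assume that $z\in Z(R_{\mathfrak p})$. By induction on the rank, some $\bar g\in G(\kappa(\mathfrak p))$ moves the reduction of $z$ into $Z(R/\mathfrak p)$. A lift of $\bar g$ to $G(R_{\mathfrak p})$ moves $z$ into $Z(R)$.

Assume now that the valuation $v$ has value group $0\ne\Pi\subset\RR$ and residue field $\kappa$. Since $K$ is special, $\Pi$ is a $\ZZ_{(\ell)}$-module, and so is dense in $\RR$. Extend $v$ to $\bar K$, with valuation ring $\bar R$.

\smallskip
\emph{Step 2: we may assume that the $T$-invariants are integral at $z$.} The stack $\mathcal W$ of Lemma \ref{lem.git} has a finite cover by a scheme \cite[Theorem 2.7]{EHKV01}, and this scheme is proper over $X$. The image of $z$ in $\mathcal W$ lifts to the cover over a finite Galois extension $K'/K$, whose group $\Gamma$ is an $\ell$-group. The local rings of the integral closure $R'$ of $R$ in $K'$ are valuation rings. So this $K'$-point extends to an $R'$-point, which we map to $\mathcal W$. Its Galois descent datum extends from $K'$ to $R'$, because $\mathcal W$ has finite diagonal. We obtain a morphism
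\[
[\Spec R'/\Gamma]\to\mathcal W\to[Z/B].
\]
The map $[Z/T]\to[Z/B]$ is a composite of torsors under vector bundles. Such torsors on $[\Spec R'/\Gamma]$ are trivial, since $|\Gamma|$ is invertible in $k$. So the morphism factors through $[Z/T]$. By Hilbert's Theorem 90, its generic point is represented by a point of $G(K)z$. At that point the $T$-invariants take values in $R'\cap K=R$.

\smallskip
\emph{Step 3: an integral point over $\bar K$.} Let $M$ be the character lattice of $T$. Choose generators $f_i$ of $k[Z]$ with $f_i(tx)=m_i(t)f_i(x)$ for characters $m_i\in M$. Every invariant monomial in the $f_i$ has nonnegative valuation at $z$. By Farkas' lemma there is a homomorphism $\eta\colon M\to\Pi\otimes\QQ$ such that
\begin{equation}\label{eq.farkas}
v(f_i(z))+\eta(m_i)\ge0\quad\text{for all }i.
\end{equation}
It is enough to achieve \eqref{eq.farkas} with $\eta$ taking values in $\Pi$. For then $\eta$ is the valuation of an element of $T(K)$, and that element moves $z$ into $Z(R)$.

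The sublattice $M'=\eta^{-1}(\Pi)$ has $\ell$-power index. Let $I\subset T$ be the finite group with character group $M/M'$. Lift $\eta|_{M'}$ to a homomorphism $M'\to K^*$, and extend it to $M\to\bar K^*$. This is an element $t\in T(\bar K)$ with valuation $\eta$ whose image in $T/I$ is $K$-rational. By \eqref{eq.farkas} we have $tz\in Z(\bar R)$. If $m_i\in M'$, then $f_i(tz)\in R$. If $m_i\notin M'$, then $f_i(tz)$ cannot have valuation zero. Hence the reduction $\bar z$ of $tz$ lies in $Z^I(\kappa)$.

\smallskip
\emph{Step 4: a torus containing $I$.} There is a $\kappa$-cocharacter $\lambda$ commuting with $I$ such that $z_0=\lim_{s\to0}\lambda(s)\bar z$ has closed orbit. If the orbit of $\bar z$ is closed, take $\lambda=0$. Otherwise $I$ acts on the $R_u(P)(\kappa)$-torsor of Theorem \ref{thm.kempf}. It has a fixed point, because $R_u(P)(\kappa)$ has an $I$-stable filtration whose quotients are uniquely $\ell$-divisible abelian groups.

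By Lemma \ref{lem.groups}(c), some $\kappa$-torus $S\subset G_{z_0}$ contains $I$ and the image of $\lambda$. It lies in the reductive group $C=C_G(I)^\circ$, which contains $T$. By Lemma \ref{lem.groups}(a), an element of $C(\kappa)$ conjugates $S$ into $T$. Lift this element to $g\in C(R)$. Since $I$ is central in $C$, conjugation by $t$ on $C$ is defined over $K$. So $t^{-1}gt\in G(K)$. Replacing $z$ by $t^{-1}gtz$ replaces $tz$ by $gtz$. This preserves \eqref{eq.farkas}, and after transporting $\bar z$, $z_0$, $\lambda$ and $S$ we have $I\subset S\subset T$.

\smallskip
\emph{Step 5: perturbing $\eta$.} Suppose that equality holds in \eqref{eq.farkas} for some $i$. Then $f_i(\bar z)\ne0$, so $\langle m_i,\lambda\rangle\ge0$. If this pairing is zero, then $f_i(z_0)\ne0$, so $m_i$ is trivial on $S$. Fix a small $\epsilon>0$. It follows that $\eta+\xi$ satisfies \eqref{eq.farkas} for all $\xi$ in a neighborhood of $\epsilon\lambda$ in $X_*(S)\otimes\RR$.

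Since $I\subset S$, the direct summand $S^\perp$ of $M$ lies in $M'$. So $\eta|_{S^\perp}$ extends to a homomorphism $M\to\Pi$. The affine space $\eta+X_*(S)\otimes\RR$ thus contains a $\Pi$-valued homomorphism. As $\Pi$ is dense in $\RR$, such homomorphisms are dense in that space. One of them satisfies \eqref{eq.farkas}.
\end{proof}

\subsection{Existence of lifts and conclusion}

\begin{prop}\label{prop.lift}
Every scheme over $X$ has a $\Lambda$-cover which lifts to $\X$.
\end{prop}
\begin{proof}
It suffices to show that, for each $\ell$, every variety $Y$ over $X$ has an admissible alteration which lifts. Indeed, finitely many such alterations have degrees generating the unit ideal of $\Lambda$. Their union is a $\Lambda$-cover over a dense open set, and Noetherian induction treats the complement.

Let $K$ be a special extension of $k(Y)$ as in Section 2.3. Fix a lift of $\Spec K$, using Lemma \ref{lem.field}. By Lemma \ref{lem.valuation} it extends over each valuation ring $R$ of $K$ centered on $Y$. The extension is defined over a subring $A\subset R$ which is finitely generated over the coordinate ring of an affine open subset of $Y$. The valuation rings containing $A$ form an open subset of the Zariski--Riemann space of $K$ over $Y$. That space is quasi-compact, so finitely many rings $A_1,\dots,A_r$ suffice.

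Choose a finite subextension $K'$ which contains the $A_i$ and over which their lifts are isomorphic. Replace $Y$ by an alteration with function field $K'$ which dominates a compactification over $Y$ of each $\Spec A_i$. Let $Y_i$ be the preimage of $\Spec A_i$. Every point of $Y$ is the center of a valuation of $K$, so the $Y_i$ cover $Y$. They carry lifts $f_i$ which are generically isomorphic.

If $r\ge2$, apply Lemma \ref{lem.glue} to $f_1$ and $f_2$. Let $D'$ be the union of the components of $Y\setminus Y_0$ that meet $Y_1$. The open sets $Y_1$ and $Y_2\setminus D'$ meet in $Y_0$. The complement of their union in $Y_1\cup Y_2$ lies in $D'\setminus Y_1$, which has codimension at least two. We obtain a lift of $Y_1\cup Y_2$ with the same generic point, and we conclude by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For each scheme $Y$ over $X$, choose a $\Lambda$-cover $Y'\to Y$ with a lift $f$. If $\pi^*d=0$, then $d$ vanishes on $Y'$, and hence on $Y$ by Lemma \ref{lem.kimura}. So $\pi^*$ is injective.

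Let $c$ be weightless. By Proposition \ref{prop.independent}, the two pullbacks of $f^*c$ to $Y'\times_YY'$ agree. So $f^*c$ descends to a class $d_Y$ on $Y$. Given $V\to Y$, the same proposition shows that $d_V$ and $d_Y$ have equal pullbacks to $V'\times_YY'$. By Lemma \ref{lem.kimura}, $d_V$ is the pullback of $d_Y$. The $d_Y$ therefore define a class $d$ on $X$. Finally, let $g$ be a lift of $Y$ itself. Then $g^*c$ and $f^*c$ agree on $Y'$, so $g^*c=d_Y$. This says that $\pi^*d=c$.
\end{proof}

\section{Toric varieties and other examples}

In this section $k$ has characteristic zero.

\subsection{Toric varieties}\label{sec.toric}
Let $\Delta$ be a fan in a lattice $N$ with dual $M$. Choose a finite set $\mathcal A$ of nonzero lattice points of $|\Delta|$ which meets every ray. Put $\mathcal A_\sigma=\mathcal A\cap\sigma$ and $N_\sigma=N\cap\RR\sigma$. Assume that the indices $[N_\sigma:\ZZ\mathcal A_\sigma]$ are invertible in $\Lambda$. For $\Lambda=\QQ$ the primitive ray generators will do, and for $\mathcal A$ large enough we may take $\Lambda=\ZZ$.

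For $\tau\in\Delta$, let $R_\tau$ be the quotient of $\Lambda[t_a:a\in\mathcal A]$ by the following elements:
\begin{enumerate}
\item the linear forms $\sum_a\langle m,a\rangle t_a$, for $m\in M$;
\item the monomials $\prod_{a\in J}t_a$, for those $J$ such that no cone contains $J\cup\tau$.
\end{enumerate}
When $\mathcal A$ consists of the primitive ray generators, $R_0$ is the Chow ring of the canonical stack used in \cite{ER19}.

\begin{prop}\label{prop.toric}
The ring $A^*_{\op}(X(\Delta))\otimes\Lambda$ consists of the $f\in R_0$ such that
\[
f(t+s\lambda)=f(t)\quad\text{in }R_\tau[s]
\]
for every $\tau\in\Delta$ and every $\lambda\in\ZZ^{\mathcal A_\tau}$ with $\sum\lambda_aa=0$.
\end{prop}
\begin{proof}
We use a variant of the Cox construction; compare \cite{GS15}. Let $Z\subset\A^{\mathcal A}\times T_N$ be the open set of points whose vanishing coordinates are indexed by a subset of some cone. The torus $T=\GG_m^{\mathcal A}$ acts on $Z$, using on $T_N$ the homomorphism defined by $\mathcal A$. On the chart where only the coordinates in $\mathcal A_\sigma$ may vanish, the invariant monomials are $\chi^{-m}\prod x_a^{\langle m,a\rangle}$ with $m\in\sigma^\vee\cap M$. Hence $Z\to X(\Delta)$ is a good quotient.

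The closed orbits are those whose set of vanishing coordinates equals some $\mathcal A_\sigma$. Their stabilizers $\ker(\GG_m^{\mathcal A_\sigma}\to T_N)$ have $[N_\sigma:\ZZ\mathcal A_\sigma]$ components. So $\nu(Z,T)$ is invertible in $\Lambda$.

A cocharacter $\lambda\in\ZZ^{\mathcal A}$ has fixed points exactly when $\sum\lambda_aa=0$ and its support lies in a cone. Let $\tau$ be the smallest such cone. Excision gives $A^*_T(Z)_\Lambda=R_0$ and $A^*_T(Z^\lambda)_\Lambda=R_\tau$, and we have $f_\lambda(s)=f(t+s\lambda)$. The condition for a larger cone $\sigma$ follows from the one for $\tau$, since $R_\sigma$ is a quotient of $R_\tau$. Now apply Theorem \ref{thm.smooth}.
\end{proof}

\begin{exa}\label{exa.affine}
Let $\Delta$ consist of the faces of one cone $\sigma$, and take $\Lambda=\ZZ$. There are no monomial relations, and $R_\sigma=R_0$ is the ring of polynomials with integer coefficients on the lattice of relations among $\mathcal A$. A polynomial invariant under all translations is constant. Thus $A^*_{\op}(X(\sigma))=\ZZ$, which is the main theorem of \cite{ER19}.
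\end{exa}

\subsection{A non-abelian example}

\begin{exa}
Let $Z\subset(\PP^1)^{2m}$, with $m\ge2$, be the set of configurations in which at most $m$ points coincide. Let $G=\mathrm{PGL}_2$. The stabilizer of a closed orbit is trivial or a maximal torus, so $\nu(Z,G)=2$. The locus $Z^T$ consists of $\binom{2m}{m}$ points. Hence, for the GIT quotient $X$ and every $j>0$,
\[
A^j_{\op}(X)[\tfrac12]=\ker\Bigl(A^j_G(Z)[\tfrac12]\to\bigoplus_{z\in Z^T}A^j_T(z)[\tfrac12]\Bigr).
\]
\end{exa}

\subsection{Denominators are necessary}\label{sec.sharp}
Neither the component groups nor the factor $w(G)$ can be dropped from $\nu(Z,G)$.

\begin{exa}
Let $E$ be an elliptic curve and $r\ge2$. Let $\X$ be the product of $E$ with the weighted projective stack $\mathcal P(1,r)$, so that $X=E\times\PP^1$. Take $\gamma\in A^1(E)$ of order $r$. The class $\gamma\times[\mathrm{pt}]\in A^2(X)$ is nonzero. Its pullback is $\gamma\cdot rc_1(\OO(1))=0$. So $\pi^*$ need not be injective over $\ZZ$, even for $G=\GG_m$.
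\end{exa}

\begin{exa}
Let $\X=\mathcal P(2,2,4)$, and put $t=c_1(\OO(1))$ and $c=4t^2$. The space $X$ is a quadric cone, and its hyperplane class $h$ pulls back to $4t$. Suppose that $c=\pi^*d$ with $d$ integral. Then $4d=h^2$ rationally, by Theorem \ref{thm.main}. This is impossible, since $h^2$ has degree $2$.

However, $c$ is weightless. It even passes the analogous test with any reductive group $H$ in place of $\GG_m$. For connected $Y$, a map $Y\times BH\to\X$ pulls $\OO(1)$ back to some $L\boxtimes\chi$. If $\chi^2=1$, then $c$ pulls back to $c_1(L^2)^2$. Otherwise the first two coordinates vanish, the third trivializes $\OO(4)$, and $c$ pulls back to zero. So including finite stabilizers in the criterion does not give an integral theorem.
\end{exa}

\begin{exa}
Let $G=\mathrm{SO}_3$ act on a point, so that the stabilizer is connected. By \cite{Pan98}, $A^*_G=\ZZ[c_2,c_3]/(2c_3)$. The torsion class $c_3$ vanishes in $A^*_T$, and $T$ is the centralizer of each of its nonzero cocharacters. So $c_3$ is weightless, but it does not come from the point.
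\end{exa}

\section{Operational $K$-theory}

Let $K_0(Y)$ be the Grothendieck group of coherent sheaves. Define $\op K^0(Y;\Lambda)$ as in Anderson and Payne \cite{AP15}, using the groups $K_0(V)\otimes\Lambda$ for $V\to Y$. As before, a class on a stack is a compatible family of classes on the schemes over it, and weightless classes are defined in the same way. This ring should not be confused with the equivariant Grothendieck group.

\begin{thm}\label{thm.K}
In either setting (A) or (B), $\pi^*$ identifies $\op K^0(X;\Lambda)$ with the ring of weightless classes in $\op K^0(\X;\Lambda)$.
\end{thm}
\begin{proof}
Chow groups entered the proof of Theorem \ref{thm.main} in four places.

Lemma \ref{lem.homotopy} holds with the same proof, since $K_0$ is homotopy invariant.

Lemma \ref{lem.kimura} holds with Quillen's localization sequence \cite{Qui73} in place of Rost's. Pullback to $O_i$ followed by pushforward is multiplication by $d_i$, because $O_i$ was chosen free over $O$.

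In Proposition \ref{prop.wall}, the relation between the two fibers becomes
\[
[\OO_{Y_\infty}]=[\OO_{\widetilde Y}]+[\OO_E(-\widetilde Y)].
\]
The last sheaf has degree $-1$ on the fibers of $E\to D$, so its class pushes forward to zero. Since $c|_E$ comes from $D$, we again get $f^*c\cap[\OO_Y]=g^*c\cap[\OO_Y]$.

In Proposition \ref{prop.independent}, use that $K_0$ is generated by structure sheaves of subvarieties. For an alteration $Y'\to Y$ of degree $d$, the class $[\OO_{Y'}]$ pushes forward to $d[\OO_Y]$ plus classes supported in smaller dimension. By induction on $\dim Y$ these are killed by $\delta$. So it is still enough to treat an admissible alteration.

The remaining steps concern only lifts, and are unchanged.
\end{proof}

\begin{exa}
In Example \ref{exa.affine}, the stack $\X$ is a vector bundle over $T'\times(B\GG_m)^r$ for a torus $T'$. By homotopy invariance, every class comes from this base. Applying the definition to each factor $B\GG_m$ in turn shows that a weightless class comes from $T'$. Since $\op K^0(T')=K_0(T')=\ZZ$, we recover the equality $\op K^0(X(\sigma))=\ZZ$ of \cite{ER19}.
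\end{exa}

\end{document}
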